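\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \CC {{\mathbb C}}
\def \ZZ {{\mathbb Z}}
\def \g {{\mathfrak g}}
\def \gl {{\mathfrak{gl}}}
\def \n {{\mathfrak n}}
\def \q {{\mathfrak q}}
\def \m {{\mathfrak m}}
\def \oo {{\mathcal O}}
\def \cb {{\mathcal B}}
\def \cc {{\mathcal C}}
\def \grc {{\rm gr}_C}
\def \tr {{\rm tr}\,}
\def \ch {{\rm ch}\,}
\def \Hom {{\rm Hom}}

\begin{document}

\title[Deformation of two-dimensional Weyl modules]{Deformation of Two-Dimensional Weyl Modules:\\ Rectangles and Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feigin, Kirillov and Loktev conjectured that the level $k$ Weyl module over $\mathfrak{gl}_r\otimes{\mathbb C}[x,y]$ is a degeneration of the dual space to the sections of ${\mathcal O}(k)$ on a Schubert variety. We show that this is false at every level. At level one, where the conjecture is due to Feigin and Loktev, we prove it for all multiples of all fundamental weights and find the characters of these Weyl modules. Both results come from the geometry of pairs of commuting matrices.
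\end{abstract}

\maketitle

\section*{Introduction}

Weyl modules are the universal finite-dimensional highest weight modules over a current algebra (\cite{CP}, \cite{FL2}). For $\gl_r\otimes\CC[x]$ they are Demazure modules \cite{CL}, so their size is known. For $\gl_r\otimes\CC[x,y]$ a candidate answer was proposed in \cite{FL3}. To a partition $\xi$ one attaches an explicit module $V_\xi$ over a non-commutative deformation of the currents. Its associated graded module is a quotient of the Weyl module $W(\xi)$, and Conjecture~1 of \cite{FL3} says that the two coincide.

Feigin, Kirillov and Loktev \cite{FKL} introduced the higher level modules $W(\xi)^{[k]}$ and $V_\xi^{[k]}$. They identified the duals of the latter with the components of the coordinate ring of a Schubert variety, and conjectured (\cite[Conjecture~3.2]{FKL}) that
\begin{equation}\tag{$*$}
W(\xi)^{[k]}\cong \grc\bigl(V_\xi^{[k]}\bigr)\qquad\mbox{for all $\xi$ and $k$.}
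\end{equation}
This is known for $k=1$ and $\xi=(n)$, where it is deduced in \cite{FL3} from Haiman's theorem on diagonal coinvariants \cite{H2}. We are not aware of later progress.

We obtain two results. First, $(*)$ {\em holds for $k=1$ and every rectangular $\xi$}, that is, for all the weights $\ell\omega_c$ (Theorem~\ref{thm_rect}). In particular,
$$\sum_{\ell\ge0}\dim W(\ell\omega_c)\,t^\ell=\exp\sum_{j\ge1}\binom{jr}{jc}\frac{t^j}{j}.$$
Second, $(*)$ {\em fails in general, for every $k\ge1$} (Theorem~\ref{thm_false}). For $k=1$ it fails for $\xi=(6^m,5^m,\dots,1^m)$ with $m$ and $r$ large, so the conjecture of \cite{FL3} is false too. For rectangles and $k\ge2$ we show that the left hand side of $(*)$ is a quotient of the right hand side, with equality for $\ell\le2$. We do not settle the case $k\ge2$, $\ell\ge3$.

For a rectangle we identify a weight space of $W(\xi)$ with the space of generators of a module of covariants of the commuting scheme. We filter this module by monomials in $x$, as Carlsson and Oblomkov \cite{CO} do for diagonal coinvariants. The straightening is of Garnir type, and is a cyclic relative of the one for the quantum Grassmannian \cite{SS}. The subquotients turn out to be closures of Soergel bimodules. From Haiman \cite{H1} we borrow the idea of proving freeness over one set of variables and then checking a statement in codimension one. Along the way we see that the commuting scheme is reduced. This fact is not new: Sempliner and Yang \cite{SY} recently proved by another method that the scheme is normal and Cohen--Macaulay.

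The counterexamples come from commuting pairs of strictly upper-triangular matrices. Starting from size six, such pairs are known to have more than the expected dimension (see \cite{GR}, and also \cite{Ba}, \cite{Li}). Skew Howe duality, which is applied to one-variable Weyl modules in \cite{CHNT}, turns the extra functions into extra vectors of Weyl modules.

Section~1 contains the definitions and two statements about Soergel bimodules. Section~2 treats rectangles at level one. Section~3 deals with an arbitrary level and contains the counterexamples.

\section{Generalities}

We write $[m]=\{1,\dots,m\}$, $A=\CC[x,y]$, $\g=\gl_r$ and $V=\CC^r$. The matrix units are denoted by $E_{ij}$, the irreducible $\g$-modules by $V(\lambda)$, and the transposed partition by $\xi^t$.

\subsection{Weyl modules and their deformation}

For a partition $\xi$ with at most $r$ parts, the {\em Weyl module} $W(\xi)$ over $\g\otimes A$ has a generator $w$ and the relations
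\begin{equation}\label{hwc}
(E_{ij}\otimes p)w=0\ \ (i<j),\quad (E_{ii}\otimes p)w=\xi_i\,p(0)w,\quad E_{i+1,i}^{\,\xi_i-\xi_{i+1}+1}w=0 .
\end{equation}
It is finite-dimensional \cite{FL2}, so all its weights have non-negative coordinates. For a module $W$ with a cyclic vector $w$, the {\em level $k$ module} $W^{[k]}$ is the submodule of $W^{\otimes k}$ generated by $w^{\otimes k}$.

The operators $t$ and $t\,\partial/\partial t$ generate an algebra $\mathcal A$ acting on $\CC[t,t^{-1}]/\CC[t]$. The $\g\otimes\mathcal A$-module $V_\xi$ is generated by
$$v_\xi=\bigwedge_{i=1}^r\bigwedge_{j=1}^{\xi_i}v_i\otimes t^{-j}\in\bigwedge\nolimits^{|\xi|}\bigl(V\otimes\CC[t,t^{-1}]/\CC[t]\bigr),$$
where $v_i$ is the standard basis of $V$. The order filtration on $\mathcal A$ induces a filtration on any cyclic module. The associated graded $\g\otimes A$-module is denoted by $\grc$. This operation does not change the structure of a $\g$-module.

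\begin{prp}\cite{FL3}\label{prp_fl}
The module $\grc V_\xi$ is a quotient of $W(\xi)$. The space $V_\xi$ has a basis formed by the wedge monomials which, for every $s$, contain at least $\xi^t_1+\dots+\xi^t_s$ factors $v_i\otimes t^{-j}$ with $j\le s$. \qed
\end{prp}

\begin{prp}\label{prp_rank}
Let $\xi_r=0$ and $r'>r$. If $W(\xi)\cong\grc V_\xi$ for $\gl_{r'}$, then the same is true for $\gl_r$.
\end{prp}

\begin{proof}
Take the sum of the weight spaces whose last $r'-r$ coordinates vanish. From $V_\xi$ we get the corresponding module for $\gl_r$. The same happens for the induced module defined by the first two relations in \eqref{hwc}. In that module the vectors $E_{i+1,i}w$ with $i\ge r$ are killed by the strictly upper-triangular currents, so the submodules they generate have none of the chosen weights. The remaining relations give those of the Weyl module for $\gl_r$.
\end{proof}

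\subsection{Soergel bimodules}

Let $R=\CC[z_1,\dots,z_m]$. On an $R$-bimodule we denote the left action of the variables by $z_i$ and the right action by $z_i'$. Let $B_i=R\otimes_{R^{s_i}}R$, where $s_i=(i,i+1)\in\Sigma_m$. {\em Soergel bimodules} are obtained from $R$ and the $B_i$ by tensor products over $R$, grading shifts, direct sums and direct summands. We use the following facts (\cite{So}, see also \cite{WW}).

\begin{enumerate}
\item Up to a shift, the indecomposable Soergel bimodules $B_\sigma$ are indexed by $\sigma\in\Sigma_m$. The bimodule $B_\sigma$ is a summand of $B_{i_1}\otimes\dots\otimes B_{i_p}$ for every reduced word of $\sigma$.
\item The split Grothendieck ring is the Hecke algebra over $\ZZ[q^{\pm1}]$, where $q$ is the shift. Setting $q=1$ gives a class $[B]\in\ZZ\Sigma_m$. The coefficient of $\sigma$ in $[B]$ is the generic rank of $B$ along the subspace $z_i=z'_{\sigma(i)}$. Permutations are composed from left to right.
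\item The torus-equivariant cohomology of a smooth Schubert variety in the flag variety is a Soergel bimodule.
\end{enumerate}

For two lists of variables $Z$, $Z'$ define polynomials $\kappa_p(Z;Z')$ by
$$\sum_p\kappa_p(Z;Z')u^p=\prod_{z'\in Z'}(1-uz')\Big/\prod_{z\in Z}(1-uz).$$
By the {\em relation} $Z\,|\,Z'$ we mean that $\kappa_p(Z;Z')=0$ for all $p>|Z'|-|Z|$. In any commutative ring it says that $\prod_Z(u-z)$ divides $\prod_{Z'}(u-z')$.

For a non-decreasing function $h:[m]\to\{0,\dots,m\}$ let $D_h$ be the quotient of $\CC[z,z']$ by the relations
$$(z_1,\dots,z_i)\,|\,(z'_1,\dots,z'_{h(i)}),\qquad i\in[m].$$
If $h(i)<i$ for some $i$, then $D_h=0$. Otherwise consider the Schubert variety of flags with $F_i\subset\CC^{h(i)}$. It is a tower of projective bundles. The relations hold in its equivariant cohomology, and by the projective bundle theorem this ring is already presented by the $m$ equations $\kappa_{h(i)-i+1}=0$. Thus in all cases $D_h$ is a Soergel bimodule, and
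\begin{equation}\label{class}
[D_h]=\sum_{\sigma:\ \sigma(i)\le h(i)\ \forall i}\sigma .
\end{equation}

The next statement is known (\cite{Ra}, \cite{WW}). We recall the proof.

\begin{prp}\label{prp_hh}
For a Soergel bimodule $B$, the {\em closure} $B/(z_i-z_i',\ i\in[m])B$ is a free $R$-module. Its rank is the coefficient of $1$ in $[B]$.
\end{prp}

\begin{proof}
The rank is given by (2). For freeness use induction on $m$. Every permutation has a reduced word with at most one letter $s_{m-1}$. So by (1) we may take $B=B'[z_m]$ or $B=B'[z_m]\otimes B_{m-1}\otimes B''[z_m]$, where $B'$, $B''$ are Soergel bimodules for $\Sigma_{m-1}$. We have $B_{m-1}/(z_m-z'_m)=R$. Hence the closure of $B$ is the closure of $B'$ or of $B'\otimes B''$, tensored by $\CC[z_m]$.
\end{proof}

\subsection{Shifted closure}

Now let $m=\ell+1$, and let $\hbar$ be one more variable of the same degree. Put
$$\Psi(B)=B[\hbar]\big/\bigl(z_{\ell+1};\ z_i'-z_i-\hbar,\ i\in[\ell]\bigr)B[\hbar].$$
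This is an additive relative of the twisted closures used in knot Floer homology \cite{OS}.

\begin{prp}\label{prp_psi}
For a Soergel bimodule $B$, the dimension of $\hbar\Psi(B)/\hbar^2\Psi(B)$ is the sum of the coefficients of all $(\ell+1)$-cycles in $[B]$.
\end{prp}

\begin{proof}
For $I\subset[\ell]$ let $D_I=D_h$, where $h(i)=i+1$ for $i\in I$ and $h(i)=i$ otherwise. We first check the statement for these bimodules.

If some $j\in[\ell]$ is not in $I$, then $z_1+\dots+z_j=z_1'+\dots+z_j'$ in $D_I$. So $j\hbar=0$ in $\Psi(D_I)$, and \eqref{class} contains no $(\ell+1)$-cycle. If $I=[\ell]$, the equation with $i=\ell+1$ gives $z'_{\ell+1}=-\ell\hbar$. The equations $\kappa_2=0$ become
$$\hbar\Bigl(iz'_{i+1}-z_1-\dots-z_i+\binom i2\hbar\Bigr)=0,\qquad i\in[\ell].$$
The $\ell$ linear forms in brackets are independent modulo $\hbar$, so $\hbar\Psi(D_I)\cong\CC[\hbar]$. In this case \eqref{class} contains exactly one $(\ell+1)$-cycle.

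Let $f_B(q)$ be the Hilbert series of $\hbar\Psi(B)/\hbar^2\Psi(B)$. It is additive in $B$. For $i<\ell$ the bimodule $B_i$ does not involve $z_{\ell+1}$, and it is invariant under simultaneous translation of all the other variables by $\hbar$. Therefore $\Psi(B_i\otimes B)\cong\Psi(B\otimes B_i)$ as graded $\CC[\hbar]$-modules. Let $\mathcal K$ be the quotient of the Hecke algebra by the span of the commutators with these $B_i$, with scalars extended to the local ring ${\mathbb Q}[q]_{(q-1)}$. Then $f_B$ depends only on the image of $B$ in $\mathcal K$, and depends on it linearly.

The space $\mathcal K/(q-1)$ has a basis indexed by the $\Sigma_\ell$-conjugacy classes in $\Sigma_{\ell+1}$. Each class contains a permutation with $\sigma(i)\le i+1$ for all $i$. Such a permutation $\sigma_I$ is determined by the set $I=\{i:\sigma(i)=i+1\}$, and $[D_I]=\sum_{I'\subset I}\sigma_{I'}$. By Nakayama's lemma the $D_I$ span $\mathcal K$. Hence $f_B$ is a rational function, regular at $q=1$, whose value there is the required number. A Hilbert series of a finitely generated graded module without a pole at $1$ is a Laurent polynomial, so this value is the dimension.
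\end{proof}

\section{Rectangular case}

In this section $\xi=(\ell^c)$ with $c\ge2$, and $n=c\ell$.

\subsection{Relation to commuting matrices}

Let $A_\hbar$ be the $\CC[\hbar]$-algebra with generators $x,y$ and the relation $yx-xy=\hbar x$. Consider the tensor power over $\CC[\hbar]$
$$T_\hbar=(\CC^c\otimes A_\hbar)^{\otimes n}=\bigoplus_{\rho:[n]\to[c]}A_\hbar^{\otimes n}e_\rho .$$
We denote by $x_i,y_i$ the generators of the $i$-th factor. The elements of $[n]$ are called {\em letters}, and $\rho^{-1}(j)$ is called the {\em $j$-th row}. The Lie algebra $\gl_c\otimes A_\hbar$ acts on $T_\hbar$. Put
$$K_\hbar=\sum_{j\ne j'}(E_{jj'}\otimes A_\hbar)T_\hbar .$$
Since $E_{jj}-E_{j'j'}=[E_{jj'},E_{j'j}]$, this subspace contains $A_\hbar^{\otimes n}e_\rho$ unless all rows have $\ell$ letters.

Let $X,Y$ be generic $\ell\times\ell$ matrices. Let $\oo_\hbar$ be the ring of polynomials in $\hbar$ and their entries, modulo the entries of $YX-XY-\hbar X$. Denote by $M_\hbar$ the space of $SL_\ell$-invariant multilinear forms in vectors $u_1,\dots,u_n\in\CC^\ell$ with coefficients in $\oo_\hbar$. Using the determinant on $\CC^c\otimes\CC^\ell$, define $\delta:T_\hbar\to M_\hbar$ by
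$$\delta\bigl((p_1\otimes\dots\otimes p_n)e_\rho\bigr)=\det\bigl(e_{\rho(1)}\otimes p_1(X,Y)u_1,\ \dots,\ e_{\rho(n)}\otimes p_n(X,Y)u_n\bigr).$$
Then
\begin{equation}\label{trace}
\delta\bigl((g\otimes p)e\bigr)=\tr g\cdot\tr p(X,Y)\cdot\delta(e),\qquad e\in T_\hbar .
\end{equation}
In particular $\delta(K_\hbar)=0$. By the first fundamental theorem \cite{Pr}, $M_\hbar$ is spanned by products of traces of words in $X,Y$ and of $c$ determinants, whose columns are words applied to the $u_i$. Together with \eqref{trace} this shows that $\delta$ is surjective.

We omit the index $\hbar$ for the specialization at $\hbar=0$. Thus $\oo$ is the coordinate ring of the commuting scheme. Let $A_+=(x,y)\subset A$, and let $\m\subset\oo$ be the ideal generated by $\tr p(X,Y)$, $p\in A_+$. We write $\m M$ for the span of the products of these traces with elements of $M$. By reductivity, it consists of all the forms in $M$ with coefficients in $\m$.

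\begin{prp}\label{prp_wt}
Let $r=c+n+1$ and $\mu=(0^c,1^n,0)$. Then the weight space $W(\xi)_\mu$ is a quotient of $T/(K+(E_{11}\otimes A_+)T)$.
\end{prp}

\begin{proof}
The currents with values in $\gl_c\oplus\gl_{r-c}$ act on $w$ by scalars. By the PBW theorem, the map
$$\phi:(p_1\otimes\dots\otimes p_n)e_\rho\mapsto\prod_{i=1}^n(E_{c+i,\rho(i)}\otimes p_i)\,w$$
has image $W(\xi)_\mu$. Here the factors commute, and the product vanishes if some row has more than $\ell$ letters.

For distinct $j,j'\le c$ the operator $E_{j'j}\otimes p$ kills $w$. It also kills $W(\xi)_\mu$, since weights have no negative coordinates. Moving it through the product we get $\phi((E_{jj'}\otimes p)T)=0$. Similarly, for $p\in A_+$ the operator $(E_{11}-E_{rr})\otimes p=[E_{1r},E_{r1}\otimes p]$ kills both $w$ and $W(\xi)_\mu$. This gives $\phi((E_{11}\otimes p)T)=0$.
\end{proof}

\subsection{Straightening}

\begin{dfn}
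A {\em tableau} $\tau$ consists of a map $\rho$ whose rows all have $\ell$ letters, and of exponents $a_1,\dots,a_n\ge0$. Its {\em degree} is $|\tau|=\sum a_i$. We put
$$e_\tau=x_1^{a_1}\cdots x_n^{a_n}e_\rho,\qquad \theta_i=a_i+\frac{i}{n+1},\qquad \lambda_i=\theta_i-\frac{\rho(i)}{c}.$$
We draw an {\em arrow} $i\to i'$ if $\rho(i')=\rho(i)+1$ and $\theta_{i'}>\theta_i$, or if $\rho(i)=c$, $\rho(i')=1$ and $\theta_{i'}>\theta_i-1$.
\end{dfn}

Fix a total order on the tableaux of each degree such that a smaller value of $\sum\lambda_i^2$ gives a smaller tableau.

For a letter $i$, let $S_i$ be the set of letters $i'$ of the same row with $\theta_{i'}\ge\theta_i$, and let $C_i=\{i':i\to i'\}$. For a set $S$ of letters, $y_S$ denotes the corresponding list of variables. Let $J^\tau_\hbar\subset\CC[\hbar,y_1,\dots,y_n]$ be the ideal of the relations
\begin{equation}\label{rel}
y_{S_i}\,|\,y_{C_i}\quad\mbox{if }\rho(i)<c,\qquad\quad (y_{S_i}-\hbar)\,|\,y_{C_i}\quad\mbox{if }\rho(i)=c,\ a_i>0 .
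\end{equation}

\begin{prp}\label{prp_str}
We have $J^\tau_\hbar e_\tau\subset K_\hbar+\sum_{\tau'<\tau}\CC[\hbar,y]e_{\tau'}$.
\end{prp}

\begin{proof}
Take a letter $i$ as in \eqref{rel}. Let $j=\rho(i)$, and let $j'$ be the next row in the cyclic order. Put $\epsilon=1$ if $j=c$ and $\epsilon=0$ otherwise. Write $S=S_i$, $C=C_i$, $s=|S|$, and let $C'$ be the complement of $C$ in row $j'$. Let $e'$ be obtained from $e_\tau$ by moving the letters of $S$ to row $j'$ and lowering their exponents by $\epsilon$.

For a polynomial $g$ in one variable let $N=E_{jj'}\otimes x^\epsilon g(y)$, and let $N_a$ be its action on the $a$-th factor. As $N_a^2=0$, we have $\exp N=\prod_a(1+N_a)$. This operator is the identity modulo $K_\hbar$. Applying it to $\prod_{a\in C}(1-N_a)fe'$ with $f\in\CC[\hbar,y]$, we get
$$\prod_{a\in S\cup C'}(1+N_a)\,fe'\equiv\prod_{a\in C}(1-N_a)\,fe'\pmod{K_\hbar}.$$
Take the part of degree $s$ in $g$. The products $g(t_1)\cdots g(t_s)$ span the symmetric polynomials. So for every symmetric $G(t_1,\dots,t_s)$ with coefficients in $\CC[\hbar,y]$ we have
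$$\sum_{S'\subset S\cup C'}E_{S'}\,G(y_{S'})\,e'\equiv(-1)^s\sum_{S'\subset C}E_{S'}\,G(y_{S'})\,e'.$$
Here $|S'|=s$, and $E_{S'}$ applies $E_{jj'}\otimes x^\epsilon$ to each factor from $S'$.

Choose $G=\kappa_p(t_1,\dots,t_s;y_C)$ with $p>|C|-s$. Then the right hand side vanishes. Since $xy=(y-\hbar)x$, the term $S'=S$ on the left is $\kappa_p(y_S-\epsilon\hbar;y_C)e_\tau$.

Any other term lies in $\CC[\hbar,y]e_{\tau'}$, where $\tau'$ is obtained from $\tau$ by exchanging several disjoint pairs $a\in S$, $a'\in C'$. An exchange lowers $\lambda_a$ by $1/c$ and raises $\lambda_{a'}$ by $1/c$. As $\theta_{a'}<\theta_a-\epsilon$, we have $\lambda_a-\lambda_{a'}>1/c$. So $\lambda_a^2+\lambda_{a'}^2$ decreases, and $\tau'<\tau$.
\end{proof}

\subsection{Freeness}

Now set $\hbar=0$. Let $\Lambda$ be the ring of symmetric polynomials in $\ell$ variables. It acts on $\oo$ and $M$ through the eigenvalues of $Y$. It acts on $T/K$ through the variables $y_i$ of the first row, the power sums being the operators $E_{11}\otimes y^b$. By \eqref{trace}, $\delta$ is $\Lambda$-linear.

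Let $M_d$ be the part of $M$ of degree $d$ in $X$. Put $M_{\le\tau}=\sum_{\tau'\le\tau}\delta(\CC[y]e_{\tau'})$, and define $M_{<\tau}$ and $M_{\hbar,<\tau}$ in the same way. Let $H_\tau=\CC[y]/J^\tau$.

\begin{prp}\label{prp_free}
The map $\delta:T/K\to M$ is an isomorphism, and it induces isomorphisms $H_\tau\cong M_{\le\tau}/M_{<\tau}$. The $\Lambda$-modules $H_\tau$ and $M_d$ are free, and $M_d$ has rank
$$\varrho_d=\frac{n!}{c!^{\,\ell}}\binom{d+\ell-1}{d}.$$
\end{prp}

\begin{proof}
List each row of $\tau$ in the order of decreasing $\theta$. If $i$ is the $s$-th letter of row $j$, put $h_j(s)=|C_i|$. The sets $S_i$ and $C_i$ are initial segments of their rows.

The relations \eqref{rel} with $\rho(i)<c$ imply that the polynomial $\prod(u-y_i)$ is the same for all rows. We denote it by $\chi(u)$. If $\rho(i)=c$ and $a_i=0$, then $C_i$ is the whole first row, so $y_{S_i}\,|\,y_{C_i}$ holds automatically. Therefore $H_\tau$ is the closure of $D_{h_1}\otimes\dots\otimes D_{h_c}$. By Proposition~\ref{prp_hh} and \eqref{class} it is free over $\Lambda$. Its rank is the number of ways to split the letters into an ordered collection of $\ell$ oriented cycles of length $c$.

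Such a cycle consists of letters $i_1,\dots,i_c$ with $\rho(i_j)=j$ and $\theta_{i_1}<\dots<\theta_{i_c}<\theta_{i_1}+1$. For a given set of $c$ letters and a given sum of their exponents, exactly one choice of rows and exponents has this property. Hence the ranks of the $H_\tau$ with $|\tau|=d$ add up to $\varrho_d$.

By Proposition~\ref{prp_str}, $(T/K)_d$ has a filtration whose subquotients are quotients of these $H_\tau$. Lifting their bases, we get $\varrho_d$ elements that generate $(T/K)_d$, and so also generate $M_d$.

It remains to see that $M_d$ has rank $\varrho_d$, because then these generators are independent. Adjoin the eigenvalues of $Y$ to $\Lambda$ and invert their differences. The commuting scheme becomes the product of $GL_\ell/(\CC^*)^\ell$ with the space of pairs of diagonal matrices $(X,Y)$, where $Y$ is regular. So the rank of $M_d$ is the dimension of the weight space $(c,\dots,c)$ in $(\CC^\ell)^{\otimes n}$, multiplied by the number of monomials of degree $d$ in $\ell$ variables. This is $\varrho_d$.
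\end{proof}

Every irreducible representation of $PGL_\ell$ occurs in the $SL_\ell$-module $(\CC^\ell)^{\otimes c\ell}$ for large $c$. So $\oo$ has no $\Lambda$-torsion. By the last paragraph of the proof it follows that $\oo$ is a domain, in which equivariant identities can be checked on pairs of diagonal matrices.

\subsection{Torsion of the deformation}

\begin{prp}\label{prp_cent}
Every matrix over $\oo$ that commutes with $X$ and $Y$ belongs to $\cb=\sum_{a,b}\oo X^aY^b$.
\end{prp}

\begin{proof}
We first show that $\cb$ is projective over $\Lambda$. It is enough to prove, for all $c$ and $d$, that the space of matrix-valued forms $M'_d=\sum_{a,b}M_{d-a}X^aY^b$ is free. Denote multiplication by the matrices $X$ and $Y$ by $x_0$ and $y_0$.

For a tableau $\tau$, split the last row into the set $S$ of letters with $a_i>0$ and the set $S^0$ of letters with $a_i=0$. The element
$$\prod_{i\in S}(x_i-x_0)\prod_{i\in S^0}(y_i-y_0)$$
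kills $\delta(A^{\otimes n}e_\rho)$. Indeed, for diagonal $X,Y$ expand the determinant of the last row as a sum over bijections from its letters to $[\ell]$. In the $s$-th diagonal entry, the letter sent to $s$ gives a zero factor.

It follows that $\prod_{S^0}(y_i-y_0)\,\delta(e_\tau)\in x_0M'_{|\tau|-1}$. Filter $M'_d$ by the generators $x_0^{d-|\tau|}\delta(e_\tau)$, ordering the tableaux by degree first. The subquotients are quotients of the free $\Lambda$-modules
$$H_\tau[y_0]\Big/\prod_{i\in S^0}(y_i-y_0),\qquad |\tau|\le d .$$
The sum of their ranks counts the collections of cycles as above, of total degree at most $d$, with one marked cycle of degree zero. Giving the missing degree to the marked cycle, we see that this number is $\ell\varrho_d$. The rank of $M'_d$ is at least $\ell\varrho_d$, since $1,Y,\dots,Y^{\ell-1}$ are independent over $\oo$. So $M'_d$ is free.

The centralizer of $X,Y$ contains $\cb$ and has no $\Lambda$-torsion. A projective $\Lambda$-module is the intersection of its localizations at the primes of height one. So it is enough to compare the two modules over the locus where $Y$ has at least $\ell-1$ distinct eigenvalues. Both modules commute with flat base change. \'Etale locally on this locus, the characteristic polynomial of $Y$ is a product of coprime factors, at most one of them quadratic and the others linear. The corresponding projectors are polynomials in $Y$. After choosing bases in their images, which is a smooth base change, we are reduced to the case $\ell=2$.

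For $\ell=2$ the traceless parts of $X,Y$ are $\alpha v$ and $\beta v$, where $\alpha,\beta$ are scalars and $v\in sl_2$. The ring $\oo$ is obtained by adjoining $\tr X$, $\tr Y$ to $\bigoplus_p\CC[\alpha,\beta]_p\otimes\CC[v]_p$. A traceless matrix of bidegree $(p,p)$ commuting with $v$ is $fv$ for a polynomial $f$ of bidegree $(p,p-1)$. Since $f\in\alpha\oo+\beta\oo$, it belongs to $\cb$.
\end{proof}

\begin{crl}\label{crl_tors}
If $f\in M_\hbar$ and $\hbar f=0$, then the image of $f$ in $M$ belongs to $\m M$.
\end{crl}

\begin{proof}
Lift a coefficient of $f$ to a polynomial $p$. In the polynomial ring we have $\hbar p=\tr\bigl(Z([Y,X]-\hbar X)\bigr)$ for some matrix $Z=Z_0+\hbar Z_1+\cdots$. So $\tr(Z_0[Y,X])=0$ identically, and $p=-\tr(Z_0X)$ in $\oo$. Differentiating the identity in the entries of $X$ and $Y$, we find that $Z_0$ commutes with $X$ and $Y$ over $\oo$. By Proposition~\ref{prp_cent}, $\tr(Z_0X)\in\m$.
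\end{proof}

\subsection{Dimension formula}

Let ${\rm PF}(\ell,c)$ be the set of maps $f:[n]\to[\ell]$ such that $|f^{-1}([s])|\ge cs$ for all $s\le\ell$. A {\em tour} of a tableau is an oriented path $i_1\to\dots\to i_n$ through all the letters, with $\rho(i_1)=1$ and $a_{i_n}=0$.

\begin{prp}\label{prp_bound}
We have $\dim M/\m M\le|{\rm PF}(\ell,c)|$.
\end{prp}

\begin{proof}
We first show that the dimension of $(M_{\le\tau}+\m M)/(M_{<\tau}+\m M)$ does not exceed the number of tours of $\tau$.

Extend the functions $h_j$ to $[\ell+1]$ by $h_j(\ell+1)=\ell+1$. Also, replace $h_c(s)$ by $\ell+1$ whenever the $s$-th letter of the last row has exponent zero. For these new functions put
$$B=D_{h_c}\otimes D_{h_1}\otimes\dots\otimes D_{h_{c-1}}.$$
In other words, we add one letter to each row. The new letters form a chain, which may be entered from any letter of the last row with exponent zero, and left to any letter of the first row. By \eqref{class}, the $(\ell+1)$-cycles in $[B]$ count the tours.

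In $\Psi(B)$ the left variables of $D_{h_c}$ are $0$ and the $y_i-\hbar$ with $\rho(i)=c$. The new variables of all rows coincide, and comparing sums of roots shows that they equal $-\ell\hbar$. Thus $\Psi(B)=\CC[\hbar,y]/(J^\tau_\hbar+I)$, where $I$ is generated by the coefficients of
$$u\chi(u+\hbar)-(u+\ell\hbar)\chi(u)=\hbar\bigl(u\chi'(u)-\ell\chi(u)\bigr)+O(\hbar^2).$$
The relations for the letters with exponent zero follow from this one. The coefficients of $u\chi'-\ell\chi$ lie in the augmentation ideal $\Lambda_+$. Let
$$\mathcal N=\{g\in\CC[y]:\ \hbar g\in J^\tau_\hbar+I+(\hbar^2)\}.$$
Then $\CC[y]/\mathcal N\cong\hbar\Psi(B)/\hbar^2\Psi(B)$. By Proposition~\ref{prp_psi}, it is enough to prove that $\delta(ge_\tau)\in M_{<\tau}+\m M$ for $g\in\mathcal N$.

We need the equality
\begin{equation}\label{sat}
M_{\hbar,<\tau}\cap\hbar M_\hbar=\hbar M_{\hbar,<\tau}.
\end{equation}
Let $\tau'$ be the tableau preceding $\tau$. Write an element of the left hand side as $\delta(pe_{\tau'})$ plus lower terms. By Proposition~\ref{prp_free} the reduction of $p$ lies in $J^{\tau'}$, so $p-\hbar p'\in J^{\tau'}_\hbar$ for some $p'$. By Proposition~\ref{prp_str}, subtracting $\hbar\delta(p'e_{\tau'})$ leaves an element of $M_{\hbar,<\tau'}\cap\hbar M_\hbar$. So \eqref{sat} follows by induction.

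Now let $g\in\mathcal N$. There is $\tilde g\in\CC[\hbar,y]$, congruent to $g$ modulo $(\hbar,\Lambda_+)$, with $\hbar\tilde g\in J^\tau_\hbar$. By Proposition~\ref{prp_str} and \eqref{sat} we have $\hbar\delta(\tilde ge_\tau)=\hbar f$ for some $f\in M_{\hbar,<\tau}$. Corollary~\ref{crl_tors}, applied to $\delta(\tilde ge_\tau)-f$, gives the claim, since $\Lambda_+M\subset\m M$.

It remains to count the tableaux with a tour. Cut the tour into $\ell$ consecutive blocks of $c$ letters, and number the blocks by $\ell,\ell-1,\dots,1$. Let $b(i)$ be the number of the block containing $i$, and put $f(i)=b(i)-a_i$. The conditions on the arrows say exactly that
$$\theta_i-b(i)=-f(i)+\frac{i}{n+1}$$
increases along the tour. Hence $f$ determines the tour and the tableau. The condition $a_{i_n}=0$ says that $\min f=1$, and the conditions $a_i\ge0$ say that $|f^{-1}([s])|\ge cs$. So we have a bijection with ${\rm PF}(\ell,c)$.
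\end{proof}

\begin{theorem}\label{thm_rect}
For all $\ell\ge1$, $1\le c\le r$ and $\xi=(\ell^c)$ we have $W(\xi)\cong\grc V_\xi$.
\end{theorem}

\begin{proof}
The case $c=1$ is in \cite{FL3}, and for $c=r$ both modules are one-dimensional. Let $c\ge2$ and $r=c+n+1$. By Propositions~\ref{prp_wt}, \ref{prp_free} and formula \eqref{trace}, $W(\xi)_\mu$ is a quotient of $M/\m M$. By Propositions~\ref{prp_bound} and \ref{prp_fl},
$$\dim W(\xi)_\mu\le|{\rm PF}(\ell,c)|=\dim (V_\xi)_\mu .$$
So the kernel of the surjection $W(\xi)\to\grc V_\xi$ has no vector of weight $\mu$. This kernel is a polynomial $\g$-module of degree $n$, and $\mu$ is a weight of every irreducible module of this kind. So the kernel is zero. For larger $r$ the proof is the same, with zeros appended to $\mu$. For smaller $r$ apply Proposition~\ref{prp_rank}.
\end{proof}

\begin{crl}
We have
$$\sum_{\ell\ge0}\ch W(\ell\omega_c)\,t^\ell=\exp\sum_{j\ge1}\frac{t^j}{j}\,[z^{jc}]\prod_{i=1}^r(1+\zeta_iz)^j,$$
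where $\zeta_1,\dots,\zeta_r$ are the variables of the character and $[z^p]$ is the coefficient of $z^p$.
\end{crl}

\begin{proof}
By Proposition~\ref{prp_fl}, the left hand side enumerates the non-negative walks from $0$ to $0$ with step polynomial $P(z)=z^{-c}\prod_i(1+\zeta_iz)$. Spitzer's identity (see \cite{BF}) says that this series is $\exp\sum_j t^j[z^0]P(z)^j/j$.
\end{proof}

\begin{remark}
Haiman's theorem was not used for $c\ge2$. The case $c=1$ also follows from $c=2$: take the weights with first coordinate $\ell$ and argue as in Proposition~\ref{prp_rank}. By \cite{FL2}, this gives another proof that the diagonal coinvariants of $\Sigma_\ell$ have dimension $(\ell+1)^{\ell-1}$.
\end{remark}

\section{Arbitrary level}

Now let $\xi$ be any partition, let $\ell=\xi_1$, and fix a level $k\ge1$.

\subsection{Modules attached to varieties of matrices}

Let $U=\CC^\ell\otimes\CC^k$ and $G=GL(U)$. Let $P\subset G$ be the stabilizer of the flag formed by the spaces $\CC^s\otimes\CC^k$. Denote by $L=GL_k^\ell$ its Levi subgroup and by $\n$ its nilradical. Let $U(\nu)$ be the irreducible $G$-module with highest weight $\nu$. By skew Howe duality,
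$$F=\bigwedge(V\otimes U)=\bigoplus_{\nu_1\le r}V(\nu^t)\otimes U(\nu).$$
Identify $\CC^\ell$ with $\langle t^{-1},\dots,t^{-\ell}\rangle$, and $F$ with $\bigl(\bigwedge(V\otimes\CC^\ell)\bigr)^{\otimes k}$. Then $P$ acts on the vector $v=v_\xi^{\otimes k}$ by the character $\beta$, obtained from $\xi^t$ by repeating each part $k$ times.

Let $S\subset\gl(U)^2$ be a $P$-stable closed subvariety. The operators $g\otimes p(X,Y)\in\gl(V\otimes U)$, where $g\in\g$ and $p$ is a word, act on $F\otimes\CC[S]$. Let $N(S)$ be the subspace they generate from the constant function $v$. These operators commute with $P$, so
\begin{equation}\label{incl}
N(S)\subset\bigl(F\otimes\CC[S]\otimes\CC_{-\beta}\bigr)^P .
\end{equation}
For $\nu_1\le r$, the multiplicity of $V(\nu^t)$ in the right hand side is
$$m_\nu(S)=\dim\Hom_P\bigl(U(\nu)^*\otimes\CC_\beta,\CC[S]\bigr).$$
The module $U(\nu)^*$ is generated over $\n$ by its lowest $L$-component. Restriction to this component gives
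\begin{equation}\label{levi}
m_\nu(S)\le m^L_{\nu-\beta}(S),
\end{equation}
where $m^L_\gamma(S)$ is the multiplicity in $\CC[S]$ of the irreducible $L$-module with lowest weight $-\gamma$.

We use two varieties. Let $X_1,Y_1$ be the operators $t\otimes1$ and $t\,\partial/\partial t\otimes1$ on $U$. Let $S_1\subset\n\times(Y_1+\n)$ be the closure of the $P$-orbit of this pair. The pair is fixed by $1\otimes GL_k$, so
\begin{equation}\label{dim1}
\dim S_1\le\dim P-k^2 .
\end{equation}
Next, let $B\subset GL_\ell$ be the upper-triangular subgroup. Let $\cc$ be a $B$-stable closed variety of commuting pairs of strictly upper-triangular $\ell\times\ell$ matrices. Direct sums embed $\cc^k$ into $\n\times\n$. Let $S_0$ be the closure of $P\cdot\cc^k$.

\begin{prp}\label{prp_quot}
The module $V_\xi^{[k]}$ is a quotient of $N(S_1)$, and $N(S_0)$ is a quotient of $W(\xi)^{[k]}$.
\end{prp}

\begin{proof}
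The first surjection is evaluation at $(X_1,Y_1)$. By \eqref{incl}, restriction to $\cc^k$ is injective on $N(S_0)$. Its image is $N^{[k]}$, where $N$ is the $\g\otimes A$-submodule of $\bigwedge(V\otimes\CC^\ell)\otimes\CC[\cc]$ generated by $v_\xi$. As the matrices are strictly upper-triangular, $v_\xi$ satisfies \eqref{hwc}. So $N$ is a quotient of $W(\xi)$, and $N^{[k]}$ is a quotient of $W(\xi)^{[k]}$.
\end{proof}

We identify $U(\beta)$ with the $G$-submodule of $F$ generated by $v$.

\begin{prp}\label{prp_fft}
Let $\Phi:\gl(U)^2\to\Hom(U(\beta),F)$ be a $G$-equivariant polynomial map. Then the restriction of $\Phi v$ to $S_0$ belongs to $N(S_0)$.
\end{prp}

\begin{proof}
Let $a=|\beta|$. The action of the center of $G$ shows that $\Phi v$ has values in $\bigwedge^a(V\otimes U)$. By complete reducibility, $\Phi$ extends to an equivariant map with values in the endomorphisms of $(V\otimes U)^{\otimes a}$.

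By the first fundamental theorem \cite{Pr}, such a map is a combination of the operators $\bigl(\bigotimes_i g_i\otimes p_i(X,Y)\bigr)\sigma$, where $\sigma\in\Sigma_a$. The coefficients are polynomials in the traces of words, so they are constant on $S_0$. Multiply on both sides by the antisymmetrizer. Then $\sigma$ becomes a sign and the tensor becomes symmetric. In a tensor power of an associative algebra, the symmetric tensors are generated by the elements $\sum 1\otimes\dots\otimes b\otimes\dots\otimes1$. In our case these are the operators that define $N(S_0)$.
\end{proof}

\subsection{Excess dimension}

Let $\ell=2d$ with $d\ge2$. Let $\q\subset\gl_\ell$ be the space of strictly block upper-triangular matrices with block sizes $(1,2,\dots,2,1)$. Take for $\cc$ the variety of commuting pairs in $\q\times\q$.

\begin{prp}\label{prp_dim}
We have $\dim S_0\ge\dim P-k^2+k(d+1-3k)$.
\end{prp}

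\begin{proof}
We have $\dim\q=\dim B-(3d-1)$ and $\dim\q/[\q,\q]=4d-4$. The variety $\cc$ is given by $\dim[\q,\q]$ equations, so each of its components has dimension at least $\dim B+d-3$. Hence each component of the source of the map
$$\pi:P\times_{B^k}\cc^k\to S_0$$
has dimension at least $\dim P+k(d-3)$. It is enough to find a point where the fiber of $\pi$ has local dimension at most $4k(k-1)$.

Choose pairwise coprime quadratic forms $f_1,\dots,f_k\in A$, and forms $g_i$ of degree $d$ coprime to $f_i$. The complete intersection $Q_i=A/(f_i,g_i)$ has Hilbert function $(1,2,\dots,2,1)$. In a homogeneous basis ordered by decreasing degree, it defines a point of $\cc$. For $i\ne j$, Gorenstein duality for $Q_j$ gives
$$\dim\Hom_A(Q_i,Q_j)\le\dim\Hom_A(Q_j/f_iQ_j,Q_j)=\dim Q_j/f_iQ_j\le\dim A/(f_i,f_j)=4 .$$

Since $P\cap GL_\ell^k=B^k$, the fiber of $\pi$ over $Q=\bigoplus Q_i$ maps injectively to the variety of decompositions of $1\in{\rm End}_A(Q)$ into $k$ orthogonal idempotents. The tangent space of this variety at the given decomposition is $\bigoplus_{i\ne j}\Hom_A(Q_i,Q_j)$. Its dimension is at most $4k(k-1)$.
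\end{proof}

\subsection{Counterexamples}

\begin{theorem}\label{thm_false}
Let $k\ge1$, let $\ell\ge6k$ be even, and let
$$\xi=\bigl(\ell^m,(\ell-1)^m,\dots,1^m\bigr).$$
If $m$ is large enough, then for all large $r$ some irreducible $\gl_r$-module has a strictly greater multiplicity in $W(\xi)^{[k]}$ than in $V_\xi^{[k]}$. In particular, $(*)$ is false at level $k$. For $k=1$ we have $\dim W(\xi)>\dim V_\xi$.
\end{theorem}

\begin{proof}
Take $S_0$ as in Proposition~\ref{prp_dim}. By \eqref{dim1} we have $\dim S_0>\dim S_1$. Neither variety depends on $m$ or $r$.

Give degree $s'-s$ to the entries of $X$ and $Y$ in the block $(s,s')$. This grading comes from the center of $L$. It makes $\CC[S_0]$ and $\CC[S_1]$ graded algebras, generated by finitely many elements of positive degree. So $\dim\CC[S_0]_j>\dim\CC[S_1]_j$ for some $j$. Hence there is a weight $\gamma$, dominant for $L$ and occurring in degree $j$, such that
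$$m^L_\gamma(S_0)>m^L_\gamma(S_1).$$
Fix $j$ and $\gamma$, and put $\nu=\beta+\gamma$. Since $\xi^t=m(\ell,\dots,2,1)$, this is a partition for large $m$. We claim that for large $m$ both \eqref{incl} and \eqref{levi} are equalities for $S_0$.

The variety $G\times_PS_0$ is closed in $G/P\times\gl(U)^2$. The character $-\beta$ defines the $m$-th power of a fixed ample line bundle $\mathcal L$ on $G/P$. By Serre's vanishing theorem, the restriction map
$$U(\beta)^*\otimes\CC[\gl(U)^2]\to\Gamma(G\times_PS_0,\mathcal L^m)$$
is surjective for large $m$. Tensor it by $F$ and take $G$-invariants. We see that every element of the right hand side of \eqref{incl} has the form $\Phi v$. By Proposition~\ref{prp_fft} it belongs to $N(S_0)$.

Now let $U^0$ be the lowest $L$-component of $U(\nu)^*\otimes\CC_\beta$. An $L$-map $U^0\to\CC[S_0]_j$ extends to a $P$-map from $\mathcal U(\n)\otimes U^0$, where $\mathcal U$ denotes the enveloping algebra. Grade $\n$ by the distance of a block from the diagonal. Its action on $\CC[S_0]$ lowers the degree by this distance, so the extension vanishes in degrees greater than $j$. The kernel of $\mathcal U(\n)\otimes U^0\to U(\nu)^*\otimes\CC_\beta$ is generated by the integrability relations, whose degrees are $\nu_{sk}-\nu_{sk+1}+1$ for $0<s<\ell$. These numbers exceed $j$ for large $m$. So the extension factors through $U(\nu)^*\otimes\CC_\beta$, and the claim is proved.

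For $r\ge\max(\nu_1,\beta_1)$, Proposition~\ref{prp_quot} now gives
$$[W(\xi)^{[k]}:V(\nu^t)]\ \ge\ m^L_\gamma(S_0)\ >\ m^L_\gamma(S_1)\ \ge\ [V_\xi^{[k]}:V(\nu^t)].$$
The last statement follows, since $\grc V_\xi$ is a quotient of $W(\xi)$.
\end{proof}

\subsection{Rectangles at higher level}

\begin{prp}
Let $\xi=(\ell^c)$. For every $k$ the module $W(\xi)^{[k]}$ is a quotient of $\grc\bigl(V_\xi^{[k]}\bigr)$. For $\ell\le2$ these modules are isomorphic.
\end{prp}

\begin{proof}
By \cite[Proposition~1.9]{FKL}, $(\grc V_\xi)^{[k]}$ is a quotient of $\grc\bigl(V_\xi^{[k]}\bigr)$. So the first statement follows from Theorem~\ref{thm_rect}. For $\ell=1$ both modules are $V(k\omega_c)$.

For $\ell=2$ we use an argument of Kempf \cite{Ke}. Let $\cc$ consist of all pairs of strictly upper-triangular matrices. A generic pencil of $k\times k$ matrices is diagonalizable, so $S_0=\n\times\n$. Translation by $Y_1$ embeds $S_1$ into $S_0$ as an $L$-variety. Thus $m^L_\gamma(S_0)\ge m^L_\gamma(S_1)$ for all $\gamma$.

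The entries of the upper right blocks of $X$ and $Y$ identify $\CC[S_0]$ with a subalgebra of $\CC[\gl(U)^2]$, killed by the nilradical opposite to $\n$. Since $\beta$ is now a character of $G$, every $L$-map $U^0\to\CC[S_0]$ extends to a $G$-map $U(\nu)^*\otimes\CC_\beta\to\CC[\gl(U)^2]$. By Proposition~\ref{prp_fft}, the multiplicity of $V(\nu^t)$ in $N(S_0)$ is therefore $m^L_{\nu-\beta}(S_0)$. Proposition~\ref{prp_quot} and \eqref{levi} give $\dim W(\xi)^{[k]}\ge\dim V_\xi^{[k]}$, so the surjection is an isomorphism.
\end{proof}

\begin{remark}
For $c=1$ the first statement makes the product formula of \cite[Theorem~3.14]{FKL} an upper bound for $\dim W(\ell\omega_1)^{[k]}$. Corollary~3.15 of \cite{FKL} is printed with the opposite inequality, which does not follow from the argument given there. That inequality is equivalent to $(*)$ for these weights, and for $k\ge2$, $\ell\ge3$ we leave it open.
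\end{remark}

\end{document}
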